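\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}_c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

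\begin{document}

\title[An Engel theorem for Nichols algebras]{An Engel theorem for Nichols algebras over finite groups and quantum Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a connected Yetter--Drinfeld module over a finite group, in characteristic zero, whose braiding is not involutive. We prove that the Nichols algebra $\bB(V)$ is finite-dimensional as soon as one quantum Serre relation $(\ad V)^n(Y)=0$ holds for some $Y$ which does not centralize $V$. Consequently $\bB(V)$ is finite-dimensional if and only if $\ad V$ is nilpotent on $V$, if and only if the braided center is non-trivial, if and only if $\bB(V)$ satisfies a polynomial identity. The module $V$ may be simple, and no classification of Nichols algebras is used. The proof is an induction on the order of the group, by means of local modules over \'etale algebras.
\end{abstract}

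\maketitle

\section*{Introduction}

The classification of finite-dimensional pointed Hopf algebras by the Lifting Method \cite{AS} starts from the following problem.

\begin{question}\label{Q}
Let $V$ be a Yetter--Drinfeld module over a finite group. When is the Nichols algebra $\bB(V)$ finite-dimensional?
\end{question}

For braidings of diagonal type the answer rests on a structure theory. There is a PBW basis \cite{Kh} and a root system. The finite root systems were listed by Heckenberger \cite{H}, and Angiono \cite{An} showed that the corresponding Nichols algebras are presented by powers of root vectors and generalized quantum Serre relations. Finiteness of the root system can also be recognized by ring-theoretical means: it is equivalent to finite Gelfand--Kirillov dimension \cite{AGI}, and to the Noetherian property \cite{AHV2}.

Over a non-abelian group, root systems exist for direct sums of simple modules \cite{AHS,HS}. They led to the classification by Heckenberger and Vendramin when there are at least two summands \cite{HV1,HV2}. But they say nothing about a \emph{simple} module, for which no general PBW theorem is available. Recent progress on simple modules concerns particular groups or classes of groups \cite{AHV1,AAHLRV}. In particular, the known structure theory does not exclude a simple module whose Nichols algebra behaves like the De Concini--Kac form of a quantum group, being infinite-dimensional, finite over its center, and with locally finite adjoint action.

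We prove that this happens only for quantum affine spaces. Two objects $X,Y$ \emph{centralize} each other if $c_{Y,X}c_{X,Y}=\id$. We call $V$ \emph{connected} if it is not the direct sum of two non-zero subobjects which centralize each other. The proof requires us to allow a $3$-cocycle, so we work in the category $\cC=\mathcal Z(\mathrm{Vec}_G^\omega)$ of twisted Yetter--Drinfeld modules.

\begin{theorem}\label{Thm:main}
Let $G$ be a finite group and $\omega$ a $3$-cocycle on $G$. Let $V\in\cC$ be connected, with $c_{V,V}^2\neq\id$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\bB(V)$ is finite-dimensional.
\item[(b)] $(\ad V)^n(V)=0$ in $\bB(V)$, for some $n$.
\item[(c)] $(\ad V)^n(Y)=0$ in $\bB(V\oplus Y)$, for some $n$ and some simple $Y\in\cC$ which does not centralize $V$.
\item[(d)] There is a finite-dimensional $\Z$-graded Yetter--Drinfeld module over $\bB(V)$ in $\cC$ which does not centralize $V$.
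\item[(e)] Some non-zero homogeneous element of $\bB(V)$ of positive degree is annihilated by $\ad V$.
\end{enumerate}
If $\omega=1$, these conditions are also equivalent to the following ones.
\begin{enumerate}
\item[(f)] $\bB(V)$ satisfies a polynomial identity.
\item[(g)] $\GK\bB(V)<2$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is an analogue of Engel's theorem. The equivalence with (d) is parallel to the fact that an indecomposable Kac--Moody algebra with a non-trivial finite-dimensional highest weight module is finite-dimensional. Condition (c) answers Question \ref{Q} by a single relation, which may be tested on any $Y$ not centralizing $V$.

As consequences, we describe the Nichols algebras over finite groups which satisfy a polynomial identity (Corollary \ref{Cor:PI}), and we show that the existence of Cartan matrices forces the Nichols algebras of all real roots to be finite-dimensional (Corollary \ref{Cor:roots}). Hence a connected tuple of rank at least two with finite Weyl groupoid has a finite-dimensional Nichols algebra. For $\omega=1$ this last fact is an outcome of the classifications \cite{H,HV1,HV2}; here it gets a uniform proof, valid for every $\omega$.

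We have not been able to replace (g) by $\GK\bB(V)<\infty$, nor by the Noetherian property. Thus we do not settle the conjecture of Andruskiewitsch, Heckenberger and Vendramin \cite{AHV2} relating these two conditions, see Remark \ref{Rem:open}.

The main step concerns a simple $V$ satisfying (b). If $\bB(V)$ were infinite-dimensional, it would have a finite-dimensional simple quotient $A$ in which the image of $V$ is not zero. We expand $\bB(V)$ around $A$ by means of the coproduct. The Engel condition forces all the terms of this expansion to come from \emph{local} modules over the left center $Z$ of $A$. If $Z$ is not trivial, we obtain a counterexample over a smaller group. If $Z$ is trivial, we find a skew derivation which is both inner and non-zero on the kernel of $\bB(V)\to A$. The relation between left centers, bimodules and local modules that we exploit comes from the theory of $\alpha$-induction \cite{O,FFRS}. The reduction to simple modules uses the reflections of \cite{AHS,HS} in the categorical form of \cite{BLS}; see also \cite{Li}.

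The article is organized as follows. Section \ref{S:prelim} collects the facts we need on twisted Yetter--Drinfeld modules, \'etale algebras and Nichols algebras. In Section \ref{S:serre} we study quantum Serre relations and reduce the problem to simple modules. Section \ref{S:engel} contains the Engel theorem. In Section \ref{S:conseq} we treat centers and polynomial identities, complete the proof of Theorem \ref{Thm:main} and derive the corollaries.

\medbreak
\textbf{Notation.} The base field $\kk$ is algebraically closed of characteristic $0$. We allow infinite direct sums of objects of $\cC$, and call an object \emph{finite} when it is finite-dimensional. The unit object is $\one$. Unless otherwise stated, subalgebras and ideals of an algebra in $\cC$ are subobjects.

\section{Preliminaries}\label{S:prelim}

\subsection{Twisted Yetter--Drinfeld modules and \'etale algebras}\label{SS:cat}

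An object of $\cC$ is a $G$-graded vector space $X=\oplus_g X_g$ with a projective action of $G$ such that $g\cdot X_h=X_{ghg^{-1}}$. The associator is a scalar on homogeneous tensors. For $x\in X_g$ we put $x\tr y=g\cdot y$, so that the braiding is
$$c(x\ot y)=(x\tr y)\ot x .$$
We omit associators. Formulas written with elements and $\tr$ are abbreviations for identities between morphisms of $\cC$.

The twist is $\theta(x)=g\cdot x$ for $x\in X_g$. It corresponds to the unique spherical structure with positive dimensions, so braided equivalences preserve it. On a simple object $U$ it is a scalar $\theta_U$. As in any braided fusion category, the objects centralizing a given one are closed under tensor products, duals and subobjects. Moreover every simple object has a positive tensor power containing $\one$. We refer to \cite{EGNO} for these facts.

An algebra $Z$ in $\cC$ is \emph{connected \'etale} if it is finite and commutative, $\Hom(\one,Z)=\kk$, and the category $\cC_Z$ of left $Z$-modules in $\cC$ is semisimple. A left module is regarded as a bimodule by $nz=(n\tr z)n$. A module $M$ with action $\mu:Z\ot M\to M$ is \emph{local} if $\mu\, c_{M,Z}\,c_{Z,M}=\mu$.

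\begin{theorem}\label{Thm:local}\cite{KO,DMNO,DS}.
Let $Z$ be a connected \'etale algebra in $\cC$. Then $(\cC_Z,\ot_Z)$ is a fusion category, and $X\mapsto Z\ot X$ is a tensor functor $\cC\to\cC_Z$. The local modules form a fusion subcategory $\cC_Z^0$, whose braiding and twist are induced by those of $\cC$. There is a braided equivalence $\cC_Z^0\simeq\mathcal Z(\mathrm{Vec}_{G'}^{\omega'})$, where $|G'|=|G|/\dim Z$. \qed
\end{theorem}

If $M_0$ is local and $M_1$ has no non-zero local submodule, then $M_0\ot_ZM_1$ has none either. Indeed $\Hom_Z(M,M_0\ot_ZM_1)=\Hom_Z(M_0^*\ot_ZM,M_1)=0$ for local $M$.

\begin{theorem}\label{Thm:simple}\cite{CST,ENO}.
Let $A$ be a finite algebra in $\cC$ which is simple, that is, non-zero and without proper non-zero ideals. Then the category of finite $A$-bimodules in $\cC$ is semisimple. \qed
\end{theorem}

\subsection{Nichols algebras and adjoint actions}

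Our reference is \cite{HS}. Let $V\in\cC$ be finite and $B=\bB(V)=\oplus_{n\ge 0}B^n$. Then $B^n=V^{\ot n}/\ker\bS_n$, where $\bS_n$ is the quantum symmetrizer, and the iterated coproduct identifies $B^n$ with the image of $\bS_n$. In particular the component $\Delta_{n-1,1}:B^n\to B^{n-1}\ot V$ is injective. The graded dual of $\bB(V)$ is $\bB(V^*)$. If $V$ and $W$ centralize each other, then $\bB(V\oplus W)\simeq\bB(V)\ot\bB(W)$.

For $x\in V$ and $b\in B$ we put $(\ad x)(b)=xb-(x\tr b)x$. Then
\begin{equation}\label{leibniz}
(\ad x)(ab)=(\ad x)(a)\,b+(x\tr a)(\ad x)(b).
\end{equation}
We denote by $\YD_B$ the category of Yetter--Drinfeld modules over $B$ in $\cC$. If $M\in\YD_B$ has coaction $\delta(m)=m_{(-1)}\ot m_{(0)}$, the compatibility condition for $x\in V$ reads
\begin{equation}\label{yd}
\delta(x\cdot m)=xm_{(-1)}\ot m_{(0)}+(x\tr m_{(-1)})\ot x\cdot m_{(0)}-(x\tr m_{(-1)})x'\ot m',
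\end{equation}
where $x'\ot m'=c^2(x\ot m_{(0)})$. For example $B\in\YD_B$, with the adjoint action and $\delta=\Delta$. Another example is
$$L(Y)=\bigoplus_{n\geq0}(\ad V)^n(Y)\subseteq\bB(V\oplus Y),\qquad \delta(l)=\Delta(l)-l\ot1 .$$

For $Y\in\cC$ we define $\tau:V\ot B\ot Y\to B\ot Y$ by
$$\tau(x\ot b\ot y)=xb\ot y-(x\tr b)x'\ot y',\qquad x'\ot y'=c^2(x\ot y),$$
and $t_n^Y:V^{\ot n}\ot Y\to B^n\ot Y$ by $t_0^Y(y)=1\ot y$ and $t_n^Y=\tau(\id\ot t_{n-1}^Y)$. These are the maps used in \cite{HS} to compute adjoint actions. They are natural in $Y$, and $t_1^Y=\id-c^2$.

Let $M=\oplus_{n\ge0}M^n\in\YD_B$ be graded, with $M^0=Y$, and let $\delta_{n,0}:M^n\to B^n\ot Y$ be the component of the coaction. By \eqref{yd} and induction,
\begin{equation}\label{top}
\delta_{n,0}(x_1\cdots x_n\cdot y)=t_n^Y(x_1\ot\cdots\ot x_n\ot y).
\end{equation}

\begin{lemma}\label{Lem:tn}
We have $(\ad V)^n(Y)=0$ in $\bB(V\oplus Y)$ if and only if $t_n^Y=0$. We have $(\ad V)^n(V)=0$ in $\bB(V)$ if and only if $t_n^V=0$.
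\end{lemma}

\begin{proof}
Apply \eqref{top} to $M=L(Y)$, and to $M=B/B^0$ with the degree shifted by one. It suffices to see that the maps $\delta_{n,0}$ are injective. In the second case $\delta_{n,0}=\Delta_{n,1}$. In the first case their kernels form a graded subcomodule with zero component of degree $0$. Its lowest non-zero component would consist of primitive elements of $\bB(V\oplus Y)$ of degree at least two.
\end{proof}

\section{Quantum Serre relations and reflections}\label{S:serre}

In this section we compare conditions (b), (c) and (d) of Theorem \ref{Thm:main}, and we show that it is enough to treat simple objects.

\subsection{The Serre and Engel conditions}

\begin{defn}
A finite object $V\in\cC$ is \emph{Engel} if $(\ad V)^n(V)=0$ in $\bB(V)$ for some $n$. It is \emph{Serre} if $t_n^Y=0$ for some $n$ and some simple $Y\in\cC$ which does not centralize $V$.
\end{defn}

If $V$ is connected and $c_{V,V}^2\ne\id$, then no simple summand of $V$ centralizes $V$. Hence, by Lemma \ref{Lem:tn}, such a $V$ is Serre whenever it is Engel.

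\begin{lemma}\label{Lem:module}
$V$ is Serre if and only if there is a finite $\Z$-graded $N\in\YD_{\bB(V)}$ which does not centralize $V$.
\end{lemma}

\begin{proof}
If $V$ is Serre, take $N=L(Y)$. Conversely, some graded composition factor $L$ of $N$ does not centralize $V$. Shift the degree so that its lowest component is $L^0$. By \eqref{yd}, the $\bB(V)$-submodule generated by a subobject of coinvariants is a Yetter--Drinfeld submodule. Hence $L^0$ is simple and generates $L$, and $L$ has no coinvariants in positive degree. If $L^0$ centralized $V$, then $L^1$ would consist of coinvariants by \eqref{top}. Then $L=L^0$, a contradiction. So $Y=L^0$ does not centralize $V$, and $t_n^Y=0$ for large $n$ by \eqref{top}.
\end{proof}

\begin{lemma}\label{Lem:SE}
Let $U\in\cC$ be simple and Serre. Then $U$ is Engel and $\theta_U\neq1$.
\end{lemma}

\begin{proof}
Let $Y$ be as in the definition. Then $L=L(Y)$ is finite and $L^1\neq0$. Choose $k\geq1$ and a non-zero morphism $f:Y^{\ot k}\to\one$. Extend $f$ by zero in positive degrees to $M=L^{\ot k}\in\YD_{\bB(U)}$, and put
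$$\varphi=(\id\ot f)\delta:M\to\bB(U).$$
This map is graded, and \eqref{yd} gives $\varphi(x\cdot m)=(\ad x)\varphi(m)$. On $L^1\ot Y^{\ot(k-1)}$ it equals $(\id\ot f)(\delta_{1,0}\ot\id)$. This is non-zero, because both $\delta_{1,0}$ and the map $Y\to(Y^{\ot(k-1)})^*$ induced by $f$ are injective. So $U$ is contained in the finite, graded and $\ad U$-stable object $\varphi(M)$. Therefore $U$ is Engel.

Suppose that $\theta_U=1$. For $0\ne x\in U_g$ we have $c(x\ot x)=x\ot x$, so $\bS_n(x^{\ot n})=n!\,x^{\ot n}$. We show that $t_n^Y\neq0$ for all $n$.

Assume first that there are $0\neq x\in U_g$ and $0\ne y\in Y_h$ with $gh\neq hg$. Let $J\subset\bB(U)$ be the span of those products of $G$-homogeneous elements of $U$ in which some factor has degree different from $g$. The subspace $J$ is stable under multiplication on both sides and under the action of $g$. The braid group preserves both $U_g^{\ot n}$ and the sum of the other spaces $U_{g_1}\ot\cdots\ot U_{g_n}$, so $x^n\notin J$. Since $c^2(x\ot y)\in U_{g'}\ot Y$ for some $g'\neq g$, induction gives
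$$t_n^Y(x^{\ot n}\ot y)\equiv x^n\ot y \mod J\ot Y.$$

Assume now that the supports of $U$ and $Y$ commute. On $U_g\ot Y_h$ we have $c^2(x\ot y)=h\cdot x\ot g\cdot y$. The operators $h$ on $U_g$ and $g$ on $Y_h$ are diagonalizable, since a power of each is a non-zero scalar. As $Y$ does not centralize $U$, there are non-zero homogeneous $x,y$ with $c^2(x\ot y)=\chi\, x\ot y$ and $\chi\neq1$. Then $t_n^Y(x^{\ot n}\ot y)=(1-\chi)^nx^n\ot y\neq0$.
\end{proof}

\subsection{Reflections}

We consider $\Z^r$-graded objects of $\cC$; the grading does not affect the braiding. A \emph{frame} is an object $U=U_1\oplus\dots\oplus U_r$, where each $U_j$ is simple and concentrated in one degree $\beta_j$, and $\beta_1,\dots,\beta_r$ is a basis of $\Z^r$. Then $\bB(U)$ is $\Z^r$-graded with finite components.

The next result is the reflection theorem of \cite{AHS,HS} in our setting. We deduce it from the following theorem of \cite{BLS}. Let $R$ and $R'$ be Hopf algebras in a braided category with a non-degenerate Hopf pairing. Then there is a braided equivalence $\Omega:\YD_R\to\YD_{R'}$ and, for each Hopf algebra $K$ in $\YD_R$, an equivalence $\YD_{K\#R}\to\YD_{\Omega(K)\#R'}$. Both preserve the underlying objects.

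\begin{prop}\label{Prop:refl}
Let $U$ be a frame such that $\bB(U_i)$ is finite. There is a frame $U'$, with $U'_i=U_i^*$ in degree $-\beta_i$, such that:
\begin{enumerate}
\item $\bB(U)\ot\bB(U_i^*)\simeq\bB(U')\ot\bB(U_i)$ as $\Z^r$-graded vector spaces;
\item each $\Z^r$-graded object of $\YD_{\bB(U)}$ is also a $\Z^r$-graded object of $\YD_{\bB(U')}$, for a suitable action and coaction;
\item $U$ and $U'$ generate the same fusion subcategory of $\cC$, and $U'$ is connected if $U$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Put $R=\bB(U_i)$ and $R'=\bB(U_i^*)$. The projection onto $R$ gives $\bB(U)=K\#R$, where $K$ is a Hopf algebra in $\YD_R$. It is generated by the finite objects $L_j=\oplus_n(\ad U_i)^n(U_j)$, $j\ne i$. A primitive element of $K$ which is $R$-coinvariant is primitive in $\bB(U)$, and each non-zero $R$-comodule has coinvariants. It follows that $K=\bB(\oplus_{j\neq i}L_j)$, that $U_j$ is the object of coinvariants of $L_j$, and that $L_j$ is simple in $\YD_R$.

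Let $U_j'$ be the component of $L_j$ of degree $\beta_j+m_j\beta_i$ with $m_j$ maximal. It is $R'$-coinvariant in $\Omega(L_j)$ by degree. As $\Omega(L_j)$ is simple, $U'_j$ is simple, generates $\Omega(L_j)$ over $R'$, and contains all its coinvariants.

Thus $\Omega(K)\#R'$ is generated by the primitive frame $U'=\oplus_jU'_j$. A homogeneous primitive element either lies in $R'$, or is an $R'$-coinvariant primitive element of the Nichols algebra $\Omega(K)$. In both cases it lies in $U'$. So $\Omega(K)\#R'=\bB(U')$, which gives (1) and (2).

The first claim in (3) holds because $U'_j$ is a summand of $U_i^{\ot m_j}\ot U_j$. Suppose that $U'=U'_I\oplus U'_J$ for a partition $I\sqcup J$ of the indices, with $i\in I$, and that the two parts centralize each other. For $j\in J$ we get $(\ad U_i')(U_j')=0$, so $m_j=0$ and $U_j=U_j'$. Also $U_I$ lies in the subcategory generated by $U'_I$. Hence $U_I$ and $U_J$ centralize each other.
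\end{proof}

Let $V$ be a frame whose degrees are the canonical basis, and let $\hgt:\Z^r\to\Z$ be the sum of the coordinates. A frame is \emph{reachable} if it is obtained from $V$ by finitely many applications of Proposition \ref{Prop:refl}.

\begin{lemma}\label{Lem:stop}
Suppose that $\bB(U_i)$ is finite for every reachable frame $U$ and every $i$, and that only finitely many degrees occur in reachable frames. Then $\bB(V)$ is finite.
\end{lemma}

\begin{proof}
Put $U^{(0)}=V$. As long as $U^{(s)}$ has a summand $W_s$ whose degree $\gamma_s$ has positive height, let $U^{(s+1)}$ be the reflection at this summand. For $k\le l$ we have an isomorphism of graded spaces
\begin{equation}\label{chain}
\bB(U^{(k)})\ot\bigotimes_{k\le s<l}\bB(W_s^*)\ \simeq\ \bB(U^{(l)})\ot\bigotimes_{k\le s<l}\bB(W_s).
\end{equation}
Suppose that $k<l$ and that $U^{(k)}$, $U^{(l)}$ have the same basis of degrees. Order $\Z^r$ lexicographically with respect to this basis. Comparing the least degrees of the two sides of \eqref{chain} gives $\sum_s n_s\gamma_s=0$, where $n_s\geq1$ is the top degree of $\bB(W_s)$. This contradicts $\hgt\gamma_s>0$.

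So the process stops at some $U^{(l)}$, all of whose degrees have height at most $0$. By \eqref{chain} with $k=0$, the heights of the degrees of $\bB(V)$ are bounded.
\end{proof}

\begin{prop}\label{Prop:reduction}
Suppose that every simple Serre object of $\cC$ has a finite Nichols algebra. Then so does every connected Serre object $V$ of $\cC$.
\end{prop}

\begin{proof}
Regard $V$ as a frame as above. With $Y$ in degree $0$, the module $N=L(Y)$ is finite and $\Z^r$-graded, and it does not centralize $V$. Let $U$ be a reachable frame. By Proposition \ref{Prop:refl}, $U$ is connected, $N\in\YD_{\bB(U)}$, and $N$ does not centralize $U$.

If $U_j$ acts by zero on $N$, then $U_j$ centralizes $N$; this is the component of \eqref{yd} in $U_j\ot N$. If $U_j$ does not act by zero, then it is a summand of $N\ot N^*$. Now suppose that some $U_i$ centralizes $N$, and hence $N\ot N^*$. Then each $U_j$ which does not centralize $U_i$ acts by zero, and so centralizes $N$. By connectedness $U$ centralizes $N$, a contradiction.

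Thus no $U_i$ centralizes $N$, and each $U_i$ acts non-trivially on $N$. So its degree is a difference of two degrees of $N$, which leaves finitely many possibilities. Restricting the action and projecting the coaction makes $N$ a graded object of $\YD_{\bB(U_i)}$. Hence $U_i$ is Serre by Lemma \ref{Lem:module}, and $\bB(U_i)$ is finite. Now apply Lemma \ref{Lem:stop}.
\end{proof}

\section{The Engel theorem}\label{S:engel}

Until the end of Subsection \ref{SS:local} we assume that \emph{$V\in\cC$ is Engel and $B=\bB(V)$ is infinite}.

\subsection{A simple quotient}

By \eqref{leibniz}, $\ad V$ acts locally nilpotently on $B$. We also need the right adjoint action
$$r:B\ot V\to B,\qquad r(b\ot x)=bx-(b\tr x)b .$$
The antipode is bijective and satisfies $\cS m=mc(\cS\ot\cS)$, where $m$ is the multiplication. This gives $\cS\circ\ad=-r\circ c\circ(\id\ot\cS)$ on $V\ot B$. Hence $r(\cS(M)\ot V)=\cS((\ad V)M)$ for each subobject $M$ of $B$, and $r$ is locally nilpotent too.

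\begin{lemma}\label{Lem:inv}
Let $S$ be an infinite graded commutative algebra in $\cC$, generated by a finite homogeneous subobject $U$ of positive degree. Then $S$ contains a copy of $\one$ in some positive degree.
\end{lemma}

\begin{proof}
By commutativity, a factor from $U_g$ can be moved to the left in any product without changing its $G$-degree. A long product of homogeneous elements of $U$ has many factors in the same $U_g$. As $S$ is infinite, there is $g$ such that $U_g^n\neq0$ for all $n$.

The component $S_e$ of trivial $G$-degree is an ordinary commutative graded algebra on which $G$ acts. Its subalgebra generated by the $G$-conjugates of $U_g^{|G|}$ is finitely generated and infinite-dimensional. It is a finite module over its $G$-invariants, so there are invariants of positive degree.
\end{proof}

\begin{lemma}\label{Lem:A}
There are a finite simple algebra $A$ in $\cC$ and a surjective morphism of algebras $\pi:B\to A$ such that $\pi(V)\neq0$.
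\end{lemma}

\begin{proof}
Since $B$ is finitely generated, Zorn's Lemma provides an infinite graded quotient $\bar B$ all of whose proper graded quotients are finite. Let $U$ be the last non-zero term of the sequence $(\ad V)^k(\bar B^1)$, $k\ge0$. Then $au=(a\tr u)a$ for $u\in U$ and $a\in \bar B^1$, hence for all $a\in\bar B$. Thus $U\bar B$ is a non-zero graded ideal, and $\bar B/U\bar B$ is finite. So $\bar B$ is a finitely generated module over the commutative subalgebra generated by $U$, which must be infinite.

By Lemma \ref{Lem:inv} this subalgebra contains a homogeneous element $z$ of positive degree spanning a copy of $\one$. It is central in $\bar B$. Again $\bar B/z\bar B$ is finite, so $\bar B$ is a finitely generated $\kk[z]$-module. In particular $z$ is not nilpotent, and $1-z$ is not invertible. Let $A$ be a simple quotient of the non-zero finite algebra $\bar B/(1-z)\bar B$. Since $z$ maps to $1$, we have $\pi(V)\neq0$.
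\end{proof}

We fix such $A$ and $\pi$. Let $Z$ be the \emph{left center} of $A$, that is, the largest subobject such that $za=(z\tr a)z$ for all $z\in Z$ and $a\in A$. It is a commutative subalgebra. For a finite $X\in\cC$ we regard $A\ot X$ as an $A$-bimodule by
$$a'(a\ot\xi)a''=a'a(\xi\tr a'')\ot\xi .$$
The following is a standard property of $\alpha$-induction, compare \cite{O,FFRS}.

\begin{lemma}\label{Lem:Z}
The algebra $Z$ is connected \'etale. Each non-zero subbimodule of $A\ot X$ has non-zero intersection with $Z\ot X$.
\end{lemma}

\begin{proof}
A morphism $\phi:X\to A\ot X$ extends to a bimodule endomorphism of $A\ot X$ if and only if $\phi(\xi)a=(\xi\tr a)\phi(\xi)$. This says that the corresponding morphism $X\ot X^*\to A$ takes values in $Z$. Hence restriction is an isomorphism of algebras
$$\operatorname{End}_{A\text{-}A}(A\ot X)\simeq\operatorname{End}_Z(Z\ot X).$$
By Theorem \ref{Thm:simple} these algebras are semisimple. Taking for $X$ the sum of the simple objects, we see that $\cC_Z$ is semisimple. Taking $X=\one$, we get $\Hom(\one,Z)=\kk$. Finally, a non-zero subbimodule is the image of a non-zero endomorphism, so it contains the non-zero image of $1\ot X$, which lies in $Z\ot X$.
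\end{proof}

\subsection{The expansion around $A$ is local}\label{SS:local}

Consider the morphism of algebras $\rho=(\pi\ot\id)\Delta:B\to A\ot B$, with values in the braided tensor product. Define ideals of $B$ by
$$P_m=\rho^{-1}\Big(A\ot\bigoplus_{j\geq m}B^j\Big),\qquad m\geq0.$$
Thus $P_0=B$ and $P_1=\ker\pi$. Let $K^m\subseteq A\ot B^m$ be the image of $P_m$ under the component of degree $m$ of $\rho$. It is an $A$-subbimodule, isomorphic to $P_m/P_{m+1}$ as a $B$-bimodule. We set
$$N^m=K^m\cap(Z\ot B^m)\in\cC_Z .$$

\begin{lemma}\label{Lem:N}
The map $\id\ot\Delta_{m-1,1}$ embeds $N^m$ in $N^{m-1}\ot V$. Moreover, each $N^m$ is non-zero and local.
\end{lemma}

\begin{proof}
By coassociativity, $(\rho\ot\id)\Delta=(\id\ot\Delta)\rho$. Let $\mathrm{pr}:B\to V$ be the projection. It follows that $(\id\ot\mathrm{pr})\Delta$ maps $P_m$ into $P_{m-1}\ot V$, and that $\id\ot\Delta_{m-1,1}$ maps $K^m$ into $K^{m-1}\ot V$. This gives the first claim, since $\Delta_{m-1,1}$ is injective.

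The same identity shows that $\ker\rho=\cap_mP_m$ is a right coideal. A non-zero right coideal of $B$ contains $1$, so $\ker\rho=0$. As $B$ is infinite and each $K^m$ is finite, infinitely many $K^m$ are non-zero. By Lemma \ref{Lem:Z} and the first claim, all $N^m$ are non-zero.

By Theorem \ref{Thm:simple}, $K^m$ is a sum of simple bimodules. Let $M$ be one of them. Since $M$ is a finite subquotient of the $B$-bimodule $B$, $\ad V$ acts nilpotently on it. So there is a non-zero subobject $Y\subseteq M$ such that $ay=(a\tr y)a$ for $y\in Y$ and $a\in\pi(V)$, hence for all $a\in A$. Then $YA$ is a subbimodule, so $M=YA$. For $z\in Z$ we have
$$z(ya)=(z\tr y)za=(z\tr y)(z\tr a)z .$$
Therefore
\begin{equation}\label{half1}
zn=(z\tr n)z\qquad\text{for all }z\in Z,\ n\in K^m.
\end{equation}
On the other hand, let $n=z'\ot\xi\in Z\ot B^m$. Since $Z$ is commutative,
\begin{equation}\label{half2}
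nz=z'(\xi\tr z)\ot\xi=(n\tr z)n .
\end{equation}
Together, \eqref{half1} and \eqref{half2} say that the action $Z\ot N^m\to N^m$ is invariant under the double braiding.
\end{proof}

Write $\widetilde V=Z\ot V=V_0\oplus V_1$, where $V_0$ is the sum of the local simple submodules and $V_1$ is the sum of the other ones.

\begin{prop}\label{Prop:descent}
The object $V_0\in\cC_Z^0$ is Engel, and its Nichols algebra in $\cC_Z^0$ is infinite. If $V$ is simple, then the twist of $V_0$ is the scalar $\theta_V$.
\end{prop}

\begin{proof}
We identify $\widetilde V^{\ot_Zm}$ with $Z\ot V^{\ot m}$. The braid group acts on it through $\hat c=\id_Z\ot c_{V,V}$.

For any $M\in\cC_Z$, the braiding $c_{V,M}$ defines a $Z$-linear isomorphism
$$\widetilde V\ot_ZM\simeq V\ot M\longrightarrow M\ot V\simeq M\ot_Z\widetilde V .$$
It is natural in $M$, and it equals $\hat c$ for $M=\widetilde V$. So $\hat c$ maps $\widetilde V\ot_ZV_1$ to $V_1\ot_Z\widetilde V$. If $M$ is local, then $c_{M',M}$ descends to $M'\ot_ZM\to M\ot_ZM'$ for every $M'\in\cC_Z$, naturally in $M'$, and for $M'=\widetilde V$ this is the map above. So $\hat c$ maps $V_1\ot_ZV_0$ to $V_0\ot_ZV_1$, and on $V_0\ot_ZV_0$ it is the braiding of $\cC^0_Z$. Consequently,
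\begin{equation}\label{blocks}
V_0^{\ot_Zm}\text{ is a direct summand of the braid group module }\widetilde V^{\ot_Zm}.
\end{equation}

The equality $(\ad V)^n(V)=0$ means that a certain element of the group ring of the braid group acts by zero on $V^{\ot(n+1)}$, namely $\bS_{n+1}$ times the iterated braided commutator. By \eqref{blocks} this element acts by zero on $V_0^{\ot_Z(n+1)}$. So $V_0$ is Engel.

By means of the iterated coproduct, $N^m$ is a submodule of $\widetilde V^{\ot_Zm}$ contained in the image of $\bS_m$. We claim that $N^m\subseteq V_0^{\ot_Zm}$. This is clear for $m=0$. By Lemma \ref{Lem:N} and induction,
$$N^m\subseteq N^{m-1}\ot_Z\widetilde V\subseteq V_0^{\ot_Zm}\oplus\big(V_0^{\ot_Z(m-1)}\ot_ZV_1\big).$$
The last summand has no local submodule and $N^m$ is local, so the claim follows. By \eqref{blocks}, $N^m\subseteq\bS_m(V_0^{\ot_Zm})\simeq\bB^m(V_0)$. Thus $\bB^m(V_0)\neq0$ for all $m$.

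Finally, $V_0$ is generated over $Z$ by an image of $V$, and the twist is $Z$-linear on local modules. This gives the last statement.
\end{proof}

\begin{prop}\label{Prop:trivial}
If $V$ is simple and $Z=\one$, then $V\simeq\one$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:N}, $N^1$ is a non-zero subobject of $1\ot V$. So $N^1=1\ot V$ and $K^1=A\ot V$. That is,
\begin{equation}\label{onto}
(\pi\ot\mathrm{pr})\Delta\ \text{ maps $\ker\pi$ onto }A\ot V .
\end{equation}
If $A=\one$, then $V\simeq\one$ because $\pi(V)\neq0$. Suppose that $A\neq\one$. Since $r$ acts nilpotently on $A/\one$, there is a subobject $Y\subseteq A$, not contained in $\one$, such that $r$ restricts to a morphism
$$\beta:Y\ot V\to\one,\qquad\beta(y\ot x)=y\,\pi(x)-(y\tr\pi(x))\,y .$$
If $\beta$ were zero, then $Y\subseteq Z=\one$. So $\beta\neq0$.

For $b=x_1\cdots x_n$ with $x_j\in V$, a telescoping sum gives
$$y\,\pi(b)-(y\tr\pi(b))\,y=\sum_{j=1}^n\big(y\tr\pi(x_1\cdots x_{j-1})\big)\,\beta(y\ot x_j)\,\pi(x_{j+1}\cdots x_n).$$
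On the other hand, $\Delta_{n-1,1}(b)=\sum_jx_1\cdots x_{j-1}\big(x_j\tr(x_{j+1}\cdots x_n)\big)\ot x_j$. By naturality of the braiding with respect to $\beta$, we conclude that
$$y\,\pi(b)-(y\tr\pi(b))\,y=\big(y\tr\pi(b_{(1)})\big)\,\beta\big(y\ot\mathrm{pr}(b_{(2)})\big)\qquad\text{for all }b\in B .$$
The left side vanishes for $b\in\ker\pi$. By \eqref{onto}, $(y\tr a)\beta(y\ot x)=0$ for all $y\in Y$, $a\in A$ and $x\in V$. Taking $a=1$ we get $\beta=0$, a contradiction.
\end{proof}

\subsection{The induction}

We can now prove the main result of this section.

\begin{theorem}\label{Thm:engel}
Let $V\in\cC=\mathcal Z(\mathrm{Vec}^\omega_G)$ be finite.
\begin{enumerate}
\item If $V$ is Engel and $1$ is not an eigenvalue of its twist, then $\bB(V)$ is finite.
\item If $V$ is connected and Serre, then $\bB(V)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both statements, for all $\omega$, by induction on $|G|$.

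First let $V$ be simple and as in (1), and suppose that $\bB(V)$ is infinite. Let $Z$ be as above. Since $\theta_V\neq1$, Proposition \ref{Prop:trivial} shows that $Z\neq\one$. By Theorem \ref{Thm:local}, $\cC_Z^0\simeq\mathcal Z(\mathrm{Vec}^{\omega'}_{G'})$ with $|G'|<|G|$. By Proposition \ref{Prop:descent}, $V_0$ contradicts (1) for $G'$. So (1) holds for the simple objects of $\cC$.

By Lemma \ref{Lem:SE}, (2) holds for the simple objects of $\cC$. By Proposition \ref{Prop:reduction}, (2) holds in general.

Finally let $V$ be any object as in (1). Its Nichols algebra is the tensor product of those of its connected components, and these satisfy the hypotheses of (1). A simple component has already been treated. Any other component is connected, Engel and has non-involutive braiding. So it is Serre, and (2) applies.
\end{proof}

\section{Centers, polynomial identities and root systems}\label{S:conseq}

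\subsection{Proof of the main theorem}

Let $V\in\cC$ be finite and non-zero, and $B=\bB(V)$. The \emph{braided center} of $B$ is the graded subobject annihilated by $\ad V$.

\begin{lemma}\label{Lem:center}
If the braided center of $B$ is non-zero in some degree $n\geq1$, then there is a finite graded Yetter--Drinfeld submodule $N$ of $B$ with $N\cap V\neq0$.
\end{lemma}

\begin{proof}
Let $Y$ be the component of degree $n$ of the braided center, and $N$ the smallest subobject with $\Delta(Y)\subseteq B\ot N$. It is a finite graded left coideal. Also $N\cap V\neq0$, because $\Delta_{n-1,1}$ is injective. For $x\in V$ and $y\in Y$, formula \eqref{yd} gives
$$(x\tr y_{(1)})\ot(\ad x)(y_{(2)})\in B\ot N .$$
For homogeneous $x$ the map $b\mapsto x\tr b$ is bijective, so $(\ad V)N\subseteq N$.
\end{proof}

\begin{prop}\label{Prop:PI}
Assume that $\omega=1$ and that $B$ satisfies a polynomial identity. Then the braided center of $B$ is non-zero in some positive degree.
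\end{prop}

\begin{proof}
We may assume that $B$ is infinite. The Jacobson radical $J$ of a finitely generated PI algebra is nilpotent \cite{Br}. It is stable under automorphisms, hence graded and $G$-stable, and it is $G$-homogeneous by \cite{CM}. So $A=B/J$ is a graded algebra in $\cC$, which is semiprime, finitely generated and PI.

\emph{Step 1.} Let $Z_0$ be the graded algebra of central $G$-invariant elements of $A_e$. We claim that its total ring of fractions $F$ is a finite product of fields, and that $Q=A\ot_{Z_0}F$ is a finite separable $F$-algebra containing $A$.

The smash product $E=A\#\kk^G=\oplus_hAp_h$ is finitely generated and PI, and it is semiprime by \cite{CM}. The group $G\times G$ acts on it by $(g,k)\cdot ap_h=(g\cdot a)p_{ghk^{-1}}$, and the invariants of the center of $E$ form $Z_0$. The algebra $E$ has finitely many minimal primes. By Posner's theorem \cite[Ch.~13]{MR}, inverting its regular central elements gives a semisimple algebra which is finite over its center. Each such element divides the product of its conjugates, so it suffices to invert invariant ones. The center is a finite product of fields, finite over its ring of invariants, which is $F$. So the semiprime subalgebra $Q$ is finite over $F$, and it is separable because the characteristic is zero.

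If $J=0$, then $A=B$ is infinite, so $Z_0\neq\kk$ and we are done. Assume that $J\neq0$.

\emph{Step 2.} Let $\lambda:B\to B\ot A$ be induced by $\Delta$, and $J_m=\lambda^{-1}(\oplus_{j\geq m}B^j\ot A)$. These are graded ideals, and $J_1=J$. We claim that $J_m=0$ for large $m$.

Since $J$ is nilpotent, there is a non-zero subobject $T$ of some $B^s$ with $JT=0$. In $B\ot B$ we have
$$(\cS(b_{(1)})\ot1)\,\Delta(b_{(2)}t)=(1\ot b)\,\Delta(t),\qquad b\in B,\ t\in T.$$
If $b\in J_{s+1}$, the left side lies in $\oplus_{j>s}B^j\ot B$. The component of the right side in $B^s\ot B$ is $c(b\ot t)$. Hence $J_{s+1}=0$.

\emph{Step 3.} Let $m\ge1$ be maximal with $J_m\neq0$. The component of degree $m$ of $\lambda$ identifies $J_m$ with a subbimodule of $B^m\ot A$, where $a'(\xi\ot a)a''=(a'\tr\xi)\ot a'aa''$. The subobject $B^m\ot1$ generates this bimodule and is annihilated by $\ad V$.

Since $Q$ is separable over $F$, there is a $Q$-bimodule projection $p$ of $B^m\ot Q$ onto $J_m\ot_{Z_0}F$. Taking its component of trivial $G$-degree and averaging over $G$, we may assume that $p$ is a morphism in $\cC$. Then $p(B^m\ot1)$ is non-zero and is annihilated by $\ad V$. Clearing denominators, we obtain a non-zero element of $J_m$ in the braided center. Its homogeneous components have positive degree.
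\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Clearly (a) implies (b), (e), (f) and (g); for (e) take the top component. Recall that no simple summand of $V$ centralizes $V$. So (b) implies (c) by Lemma \ref{Lem:tn}, and (e) implies (d) by Lemma \ref{Lem:center}. Conditions (c) and (d) are equivalent by Lemmas \ref{Lem:tn} and \ref{Lem:module}, and they imply (a) by Theorem \ref{Thm:engel}.

Let $\omega=1$. Then (f) implies (e) by Proposition \ref{Prop:PI}. Finally, (g) gives $\GK\bB(V)\le1$ by Bergman's gap theorem \cite{KL}, and then (f) holds by \cite{SSW}.
\end{proof}

\subsection{Some consequences}

Let $\omega=1$, and let $V$ be connected with $c_{V,V}^2=\id$. Then $V$ is simple and its support is commutative, so $V$ is of diagonal type with $\theta_V=\pm1$. If $\theta_V=-1$, then $\bB(V)$ is a quantum exterior algebra. If $\theta_V=1$, then $\bB(V)$ is a quantum affine space.

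\begin{cor}\label{Cor:PI}
Let $V$ be a finite-dimensional Yetter--Drinfeld module over a finite group $G$. The following are equivalent.
\begin{enumerate}
\item $\bB(V)$ satisfies a polynomial identity.
\item $\bB(V)$ is a finite module over its center.
\item $V=V'\oplus V''$, where $\bB(V')$ is finite-dimensional, and $V''$ centralizes $V$ and has trivial twist.
\end{enumerate}
In that case $\bB(V)\simeq\bB(V')\ot\bB(V'')$, and $\bB(V'')$ is a quantum affine space.

In particular, if a pointed Hopf algebra with finitely many group-like elements satisfies a polynomial identity, then \textup{(3)} holds for every finite-dimensional submodule of its infinitesimal braiding.
\end{cor}

\begin{proof}
If (1) holds, apply Theorem \ref{Thm:main} and the preceding paragraph to each connected component; this gives (3). If (3) holds, take a $G$-homogeneous basis $(x_i)$ of $V''$ in which the braiding is diagonal. The elements $x_i^{|G|}$ are central, and $\bB(V)$ is finite over the algebra they generate. This gives (2), which implies (1). For the last claim, multilinear identities pass to the graded algebra associated with the coradical filtration, and this algebra contains the Nichols algebra.
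\end{proof}

\begin{cor}\label{Cor:roots}
Let $V=V_1\oplus\dots\oplus V_r\in\cC$ be connected, with $V_i$ simple and $r\geq2$.
\begin{enumerate}
\item If $(\ad V_i)^n(V_j)=0$ for some $n$ and some $j\ne i$ such that $V_j$ does not centralize $V_i$, then $\bB(V_i)$ is finite-dimensional.
\item If $V$ admits all reflections, then the Nichols algebra of each real root is finite-dimensional.
\item If moreover the Weyl groupoid is finite, then $\bB(V)$ is finite-dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $V_i$ is Serre, so Theorem \ref{Thm:engel} applies. In (2), the hypothesis says that the relations in (1) hold for all $i\neq j$ and for all iterated reflections of $V$. These are connected by Proposition \ref{Prop:refl}, so (1) applies to each of their summands. Then (3) follows from Lemma \ref{Lem:stop}.
\end{proof}

\begin{rem}
The finiteness of $G$ is essential. For $q$ not a root of unity, $U_q^+(\mathfrak g)$ is an infinite-dimensional Nichols algebra over a free abelian group, and it satisfies (c) and (d). It is also essential to consider the Nichols algebra itself. The De Concini--Kac form at a root of unity is an infinite-dimensional pre-Nichols algebra over a finite group, and it is finite over its center.
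\end{rem}

\begin{rem}\label{Rem:open}
Let $V$ be as in Theorem \ref{Thm:main}, with $\omega=1$. We do not know whether $\bB(V)$ must be finite-dimensional when it is Noetherian, or when it has finite Gelfand--Kirillov dimension. Positive answers would prove the conjecture of \cite{AHV2} for Nichols algebras over finite groups. By Theorem \ref{Thm:main}, a counterexample would have trivial braided center and would satisfy no polynomial identity.
\end{rem}

\end{document}
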